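\documentclass[twocolumn]{article}
\usepackage[margin=2cm]{geometry}
\usepackage{amsmath,amssymb,tikz}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathcal{T}}

\begin{document}
\title{Exact Ground States of Decagonal Tile Hamiltonians}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The tile Hamiltonian of decagonal Al-Co-Cu charges an energy $E_s$ for
each star and $E_{zz}$ for each zig-zag of a Hexagon-Boat-Star (HBS)
tiling. We find its ground state energy exactly, at and near zero
phason strain, for all positive $E_s$ and $E_{zz}$. A sum rule proves
the lower bounds conjectured by Widom, Al-Lehyani and Mihalkovi\v{c}
and extends them to every strain. Explicit tilings attain the bounds,
including in the star-free regime selected by their {\em ab-initio}
parameters. The ground states have extensive entropy and include
perfect quasicrystals, so at the decagonal composition crystallization
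gains no energy. The solution extends to the full Hamiltonian with
arrowed edges, in a parameter range where its $144^\circ$ terms are
weak and nearly additive.
\end{abstract}

Whether a quasicrystal can be a state of lowest energy is an old
question. Matching rules make it one~\cite{penrose}. In the random
tiling picture~\cite{henley} it owes its stability to entropy and is
expected to give way to crystals on cooling. Tile Hamiltonians fitted
to total energies turn the question, for a given alloy, into a definite
problem about tilings.

Al-Lehyani and Widom~\cite{AW} fitted such a Hamiltonian to an HBS
model of Al-Co-Cu~\cite{CW}, and left open which structures minimize
it. Widom, Al-Lehyani and Mihalkovi\v{c}~\cite{WAM} reduced it to two
terms. They conjectured the least possible numbers of stars and
zig-zags by imagining a separation into two crystals, and concluded
that energy favors crystals. Simulations of other Hamiltonians have
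found ground states that are random supertilings~\cite{JS,RG} or obey
the Penrose rules~\cite{LMH}, and new HBS substitutions have appeared
recently~\cite{porrier,chizhikov}. To our knowledge the questions of
Refs.~\cite{AW,WAM} have remained open. We answer them here by exact
counting and explicit construction.

We measure lengths in tile edges and angles in units of $72^\circ$, and
describe a polygon by the cyclic word of its angles. The tiles, which
meet edge to edge, are
\[
{\rm H}=122122,\quad {\rm B}=12221313,\quad {\rm S}=(13)^5 .
\]
A corner of angle 1 is a {\em tip}, and the middle 2 of a boat is its
{\em keel}. No tile has two adjacent tips. Call an end of an edge
{\em marked} if the edge borders a tip there. Co/Cu ordering gives each
edge an arrow, which prefers to leave a marked end. An edge with both
ends marked is frustrated. It is the middle bond of a {\em zig-zag},
and we identify the zig-zag with this edge. The Hamiltonian
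of Ref.~\cite{WAM} is
\begin{equation}
\mathcal{H}=E_sN_s+E_{zz}N_{zz},
\label{ham}
\end{equation}
with the estimates $E_s=0.2$~eV and $E_{zz}=0.12$~eV. We allow any
positive values.

For a periodic tiling all numbers refer to one cell. The $N_h$
hexagons, $N_b$ boats and $N_s$ stars contain $N_F=N_h+3N_b+5N_s$ fat
and $N_T=2N_h+N_b$ thin Penrose rhombi. The two rhombus areas have the
irrational ratio $\tau=(1+\sqrt5)/2$, so the cell area fixes $N_F$ and
$N_T$, and with them the chemical composition~\cite{AW}. It also fixes
\begin{equation}
\begin{aligned}
N&=N_h+N_b+N_s=(N_F+2N_T)/5,\\
K&=2N_h-N_b-4N_s=(7N_T-4N_F)/5 .
\end{aligned}
\end{equation}
In a given cell the tile numbers can change only by the exchange
${\rm BB}\leftrightarrow{\rm HS}$.

Let $\zeta=e^{2\pi i/5}$. The vertices and the period lattice $\Lambda$
lie in $\Z[\zeta]$. The perpendicular space coordinate $r^*$ of a point
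$r$ is obtained by replacing $\zeta$ with $\zeta^2$. The phason strain
$w$ is the real linear map that agrees with $r\mapsto r^*$ on
$\Lambda$. Under $r\mapsto r^*$ the signed areas of the fat and thin
rhombi change from $\tau$ and $1$ to $1$ and $-\tau$, in units of
$\sin36^\circ$. Hence $\det w=(N_F-\tau N_T)/(\tau N_F+N_T)$, which
gives
\begin{equation}
\frac KN=\frac{\tau^{-4}-\tau^3\det w}{1-\tau^{-1}\det w}.
\label{strain}
\end{equation}

Our main result is the following. {\em Every periodic HBS tiling obeys}
\begin{equation}
\mathcal{H}\ \ge\ \min(E_s,\tfrac12E_{zz})\,K .
\label{main}
\end{equation}
{\em Every cell of sufficiently small strain has a supercell that
admits tilings of both kinds}
\begin{equation}
\begin{aligned}
{\rm (i)}&\quad N_{zz}=0,\quad N_s=K,\\
{\rm (ii)}&\quad N_s=0,\quad N_{zz}=K/2 .
\end{aligned}
\label{kinds}
\end{equation}
{\em There the bound is the ground state energy. The ground states are
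exactly the tilings (i) if $E_{zz}>2E_s$, and exactly the tilings (ii)
if $E_{zz}<2E_s$. Each family has positive entropy per tile, and at
$w=0$ each has perfectly quasiperiodic members.} The parameters of
Ref.~\cite{WAM} select (ii), which is the harder family to construct.

We begin with the bound. The angles at a vertex add up to 5, which
leaves five kinds of vertex. For each kind we tabulate the excess $X$
of marked over unmarked edge ends, and the number $Y$ of tips minus
twice the number of corners of angle 3:
\[
\begin{array}{c|rrrrr}
\text{vertex}&32&221&311&2111&11111\\ \hline
X&-2&1&3&4&5\\
Y&-2&1&0&3&5
\end{array}
\]
Summing $X$ edge by edge gives $2N_{zz}-2N_0$, where $N_0$ counts edges
with no marked end. Summing $Y$ tile by tile gives
$2N_h-N_b-5N_s=K-N_s$. Subtracting, and writing $v$ for the number of
vertices of each kind, we obtain the sum rule
\begin{equation}
N_s+2N_{zz}=K+2N_0+3v_{311}+v_{2111}.
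\label{sum}
\end{equation}
Thus $N_s+2N_{zz}\ge K$. Equality holds just when
$N_0=v_{311}=v_{2111}=0$, and we then call the tiling {\em saturated}.
With $J=\min(2E_s,E_{zz})$ we can write
\begin{align*}
\mathcal{H}={}&\tfrac12J(N_s+2N_{zz})\\
&+(E_s-\tfrac12J)N_s+(E_{zz}-J)N_{zz}.
\end{align*}
This proves eq.~(\ref{main}) and identifies the cases of equality. For
a large disc in a nonperiodic tiling the same counts hold up to terms
of the order of the perimeter.

At zero strain we get $N_s+2N_{zz}\ge N/\tau^4$, the number of stars in
a Penrose tiling. In particular an HB tiling has at least $N/2\tau^4$
zig-zags. These are the bounds conjectured in Ref.~\cite{WAM}. (The
formulas printed there interchange the fractions of H and B. With
$\tau^{-2}$ for H and $\tau^{-1}$ for B, their count gives
$\tau^{-2}-\frac12\tau^{-1}=\frac12\tau^{-4}$.) We also see that a
tiling free of both stars and zig-zags needs $K\le0$, that is,
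$\det w\ge\tau^{-7}$. The ``lightbulb'' crystal ${\rm HB}_2$ of
Ref.~\cite{WAM} has $K=0$, so no structure of zero energy comes closer
to the decagonal composition.

\begin{figure*}[t]
\centering
\def\pts{\foreach \n/\x/\y in {z/-.5/0,q/-1.309/-.588,p/-1.618/-1.539,%
u/-.191/.951,s/-1.618/.363,t/-2.427/-.951,V0/1.309/2.49,x0/.5/1.902,%
y0/-.5/1.902,V1/-1.309/2.49,x1/-1.618/1.539,y1/-2.427/.951,%
V2/-3.427/.951,x2/-3.118/0,y2/-3.427/-.951,V3/-4.236/-1.539,%
x3/-3.427/-2.127,y3/-3.118/-3.078,y4/-2.309/-2.49,V4/-3.427/-4.029}
{\coordinate (\n) at (\x,\y);\coordinate (m\n) at ({-(\x)},{-(\y)});}}
\def\six{\filldraw[fill=gray!15]
(q)--(z)--(u)--(y0)--(V1)--(x1)--(y1)--(s)--cycle
(p)--(q)--(s)--(y1)--(V2)--(x2)--(y2)--(t)--cycle
(mV0)--(p)--(t)--(y2)--(V3)--(x3)--(y3)--(y4)--cycle
(mz)--(z)--(q)--(p)--(mV0)--(mx0)--(my0)--(mu)--cycle
(mq)--(mz)--(mu)--(my0)--(mV1)--(mx1)--(my1)--(ms)--cycle
(mp)--(mq)--(ms)--(my1)--(mV2)--(mx2)--(my2)--(mt)--cycle;}
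\def\labs{\foreach \n/\l in {z/z,mz/z',q/q,p/p,mp/p',u/u,s/s,t/t,%
y0/y_0,V1/V_1,V2/V_2,V3/V_3,V4/V_4,mV0/V_0',mV3/V_3'}
{\node[fill=white,inner sep=.3pt,font=\tiny] at (\n) {$\l$};}}
\begin{tikzpicture}[scale=.58]
\begin{scope}[shift={(-7.5,-3.427)},rotate=90]
\filldraw[fill=gray!45] (1,0)--(1.809,-.588)--(2.118,-1.539)--
(2.927,-.951)--(3.927,-.951)--(3.618,0)--(3.927,.951)--(2.927,.951)--
(2.118,1.539)--(1.809,.588)--cycle;
\filldraw[fill=gray!15] (4.736,1.539)--(3.927,.951)--(3.618,0)--
(3.927,-.951)--(4.736,-1.539)--(5.045,-.588)--(5.854,0)--
(5.045,.588)--cycle;
\draw[dashed] (0,0)--(2.118,-1.539)--(4.736,-1.539)--(6.854,0)--
(4.736,1.539)--(2.118,1.539)--cycle;
\end{scope}
\begin{scope}
\pts\six
\filldraw[fill=gray!15]
(z)--(mz)--(mq)--(mp)--(V0)--(x0)--(y0)--(u)--cycle
(V0)--(mp)--(mt)--(my2)--(mV3)--(mx3)--(my3)--(my4)--cycle;
\draw[dashed] (V0)--(V1)--(V2)--(V3)--(V4)--(mV0)--(mV1)--(mV2)--
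(mV3)--(mV4)--cycle;
\draw[line width=2pt] (z)--(mz);\labs
\node[above,font=\tiny] at (V0) {$V_0$};
\end{scope}
\begin{scope}[shift={(10,0)}]
\pts\six
\draw[dashed] (V1)--(V2)--(V3)--(V4)--(mV0)--(mV1)--(mV2)--(mV3)--
(mp)--(z)--cycle;
\draw[line width=2pt] (z)--(mz);\labs
\end{scope}
\node at (-7.5,-4.3) {I};\node at (0,-4.3) {II};\node at (10,-4.3) {III};
\end{tikzpicture}
\caption{The three supertiles (dashed) and the patches that fill their
holes. Every side carries a hexagon (not drawn), except the bare side
$zV_1$ of III. The heavy edge $zz'$ is the only zig-zag.}
\label{patches}
\end{figure*}

To attain the bound we decorate tilings by larger polygons. These
{\em supertiles} have sides of length $\tau^2$, the distance between
the tips of H. Along each side we lay a hexagon with its tips at the
two ends. Each supertile loses half a hexagon per side, and we call
what remains its {\em hole}. We also allow a supertile to have one
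{\em bare} side, which carries no hexagon. The neighbor across that
side must still give up its half hexagon, and this half is added to the
hole of the first supertile.

The word of a hole follows from that of its supertile. An ordinary side
contributes $33$ and a bare side contributes $22$. A corner $\alpha$
contributes $\alpha-1$, or $\alpha$ if it touches a bare side. Where
this gives $0$ the outline retraces an edge, and $303$ contracts to
$1$. Suppose that for every hole we have a patch of tiles with the same
outline. Count the regions covering a generic point by the winding
numbers of their outlines. The supertiles cover it once, and we have
only transferred half hexagons between regions. So the patches and side
hexagons also cover it once, and they form an HBS tiling.

\begin{table}[t]
\[
\begin{array}{c|cccccccc}
\text{angle}&1&2&2&2&1&3&1&3\\ \hline
B_0&z&z'&q'&p'&V_0&x_0&y_0&u\\
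B_1&q&z&u&y_0&V_1&x_1&y_1&s\\
B_2&p&q&s&y_1&V_2&x_2&y_2&t\\
B_3&V_0'&p&t&y_2&V_3&x_3&y_3&y_4
\end{array}
\]
\caption{Corners of four boats in counterclockwise order. Here
$z=-\frac12$, and a prime denotes inversion through the origin. The
successive edges of $B_n$ have directions $36^\circ(n+j)$ with
$j=0,1,2,3,6,5,8,7$. These data fix every point.}
\label{boats}
\end{table}

We need three supertiles (Fig.~\ref{patches}):
\[
\small
\begin{array}{l|l|l}
&\text{supertile}&\text{hole}\\ \hline
{\rm I}&(221)^2&(133\,1313)^2\\
{\rm II}&(32221)^2&(233\,133\,133\,1313)^2\\
{\rm III}&1221322124&133\,133\,1313\,233\,133\,1313\,133\,422
\end{array}
\]
Supertile I is a large hexagon. Its hole is filled by a star and a boat
whose keel lies in a concave corner of the star. Supertile II has
corners $V_0,\dots,V_4,V_0',\dots,V_4'$. Its hole is filled by the
boats $B_n$ of Table~\ref{boats} and their inverses $B_n'$. Indeed,
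once shared edges are cancelled the outline of these boats is
\[
V_0x_0y_0\;V_1x_1y_1\;V_2x_2y_2\;V_3x_3y_3y_4
\]
followed by its inverse, and the angles in the table add up to the
required word. Supertile III has corners
$V_1,\dots,V_4,V_0',\dots,V_3',p',z$, and its side $zV_1$ is bare. Its
patch is that of II without $B_0$ and $B_3'$. The outline is now
\begin{gather*}
V_1x_1y_1\;V_2x_2y_2\;V_3x_3y_3y_4\;V_0'x_0'y_0'\\
V_1'x_1'y_1'\;V_2'x_2'y_2't'\;p'q'z'\;zuy_0 ,
\end{gather*}
again with the required angles. We call the corner $z$ of III, which
has angle 4, its {\em notch}.

A supertile may be {\em grown} at any corner $V$ of angle 2 between
ordinary sides. We replace $V$ by three corners $131$ and raise both
neighboring angles by one, which adds a bow tie to the supertile. The
stretch $33133$ of the hole becomes $3132313$. The region gained by the
hole has the word $1\,3132313\,1\,22422$, where the 4 is at $V$. An
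edge from $V$ to the new concave corner of the supertile cuts this
region into two boats. Their keels are the two neighbors of $V$ on the
old outline. Growth therefore adds two sides to the supertile and two
boats to its patch.

In any tiling built from these pieces, {\em the only zig-zags are the
edges $zz'$, one in each patch II or III}. To see this, note that the
two tiles on a zig-zag must have tips at opposite ends of it. Hence an
edge is not a zig-zag if it ends at a vertex $11111$, or if it joins two
corners 2 of one tile. All supertile corners other than notches become
vertices $11111$. Three edges meet at a notch, namely $zz'$, $zq$ and
$zu$, and the last two join corners 2 of $B_0'$ and $B_1$. Every edge
that avoids the supertile corners is $zz'$, or a middle edge of a side
hexagon, or an edge next to a keel. This can be read from
Table~\ref{boats}, is clear for patch I, and is preserved by growth.
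The last two kinds of edge join corners 2. Finally, $zz'$ does have a
tip at each end.

The contribution of a supertile to $K$ is equally simple. An ordinary
side gives $+1$, a bare side $-1$, a boat $-1$ and a star $-4$. The
totals are $6-5=1$ for I, $10-8=2$ for II and $9-1-6=2$ for III, and
growth leaves them unchanged. A tiling by supertiles I, grown or not,
is therefore of kind (i). A tiling by supertiles II and III, grown or
not, is of kind (ii).

Kind (i) is now immediate. Two corners of supertile I are tips of its
star. Growing at one of them gives a large boat, and growing at both
gives a large star. So any HBS tiling $\T$, enlarged by $\tau^2$, can
be decorated to give a tiling $\Phi\T$ of kind (i). This is Penrose
inflation with the arrows ignored. By the description of growth,
{\em every keel of $\Phi\T$ lies in a concave corner of a star}.

\begin{figure}[t]
\centering
\begin{tikzpicture}[scale=.66]
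\filldraw[fill=gray!15] (0,0)--(.309,-.951)--(1.118,-1.539)--
(1.427,-.588)--(2.236,0)--(1.427,.588)--(1.118,1.539)--(.309,.951)--cycle;
\draw[dashed] (0,0)--(1.118,-1.539)--(2.236,0)--(1.118,1.539)--cycle;
\begin{scope}[shift={(3.2,0)}]
\filldraw[fill=gray!15] (1,0)--(1.809,-.588)--(2.809,-.588)--(3.618,0)--
(2.809,.588)--(1.809,.588)--cycle;
\draw (0,0)--(1,0);
\draw[dashed] (0,0)--(1.809,-.588)--(3.618,0)--(1.809,.588)--cycle;
\end{scope}
\node at (-1.4,1) {(a)};
\begin{scope}[shift={(-2,-4.6)}]
\draw[thick] (0,0)--(1.618,1.176)--(3.618,1.176)--(5.236,0)--
(3.618,-1.176)--(1.618,-1.176)--cycle (1.618,0)--(3.618,0);
\foreach \x in {1.618,2.618,3.618}
{\draw[thick] (\x,1.176)--++(.809,-.588)--++(-1.618,-1.176)--++(.809,-.588);}
\draw[dotted] (.809,.588)--(1.618,0) (3.618,0)--(4.427,-.588)
(2.427,.588)--(4.427,.588) (.809,-.588)--(2.809,-.588);
\node at (.6,1.7) {(b)};
\end{scope}
\begin{scope}[shift={(5.9,-4)}]
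\draw[thick] (-2,0)--(0,0)--(.618,-1.902)--(2.236,-3.078)--
(2.854,-1.176)--(1.236,0)--(.618,1.902)--(-1.382,1.902)--cycle
(-1,0)--(-.382,1.902) (.309,-.951)--(.927,.951)
(1.427,-2.49)--(2.045,-.588)
(-.691,.951)--(.309,.951)--(.927,-.951)--(1.736,-1.539);
\draw[dotted] (0,0)--(.618,1.902) (.618,-1.902)--(1.236,0)
(-1.691,.951)--(-.691,.951) (1.736,-1.539)--(2.545,-2.127);
\node[below left] at (0,0) {$Q$};\node[left] at (.618,-1.902) {$P$};
\node[above right] at (1.236,0) {$O$};\node[right] at (.618,1.902) {$P'$};
\node at (-2.4,1.3) {(c)};
\end{scope}
\end{tikzpicture}
\caption{(a) Bending turns a fat rhombus into B and a thin one into H.
(b) Pairs of rhombi in a doubled hexagon. (c) Pairs around the thin
block of a doubled boat. The dotted edges are shared within a pair.}
\label{pairs}
\end{figure}

Kind (ii) requires a pairing. Supertiles II and III are unions of two
large tiles, so we need a tiling that splits completely into suitable
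pairs. We obtain it from a rhombus tiling. Multiply any tiling by fat
and thin rhombi by $\rho=\zeta-\zeta^{-1}$. Each edge now runs from a
point $r$ to $r+\zeta^j-\zeta^{j\pm2}$. {\em Bend} it into two unit
edges through $r+\zeta^j$. The rule gives the same new point from either
end, and it turns each edge at an old vertex by $18^\circ$ to the
nearest direction $\zeta^j$. At a rhombus corner of $72^\circ$ or
$144^\circ$, one edge bends inward and the other outward. At a corner
of $36^\circ$ or $108^\circ$, both bend inward or both outward.
Opposite edges of a rhombus bend one inward and one outward.

A fat rhombus thus becomes $12221313={\rm B}$. A thin rhombus becomes
$12230322$, which contracts to H (Fig.~\ref{pairs}a). By the winding
number count the result is an HB tiling. Each of its edges joins an old
vertex, which lies in $\rho\Z[\zeta]$, to a new vertex, which does not.

When two rhombi share an edge, call the one into which it bends the
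{\em host} and the other the {\em guest}. Call their contact
{\em aligned} if their obtuse corners lie at the same end of the edge,
and {\em staggered} otherwise. A pair is {\em admissible} if the host
is fat and the contact staggered, or the host is thin and the contact
aligned. In particular two fat rhombi related by translation are always
admissible, and so are two thin rhombi forming a chevron.

{\em After bending and enlargement by $\tau^2$, an admissible pair is a
supertile II or III, grown once if the guest is fat.} To check this,
read the bent guest from the acute end of the shared edge. It is
$122122$ if thin and $12221313$ if fat, with the first three corners on
the shared edge. The second word is the first grown at its fifth
corner, so we may take the guest to be thin. A fat host has corners
$131$ along the shared edge, starting from its obtuse end. Staggered
contact makes the angles at the two ends 2 and 3, and the union is
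$(32221)^2$. A thin host has only the corners $21$ there, since the
other half of its edge is contracted. Aligned contact makes these
angles 4 and 3, and the union is $1221322124$ or its mirror image. The
fifth corner of the guest is $V_3$ in II and $V_2$ in III, and lies
between ordinary sides. The notch is the old end of the bare side. Two
angles 4 cannot meet at one vertex, so no side is bare for both its
supertiles, as required.

It remains to find rhombus tilings that split into admissible pairs.
Take any $\T$, and double all lengths in $\Phi\T$. We will fill the
doubled tiles with unit rhombi, pair these, and then bend.

A doubled hexagon can be paired by itself (Fig.~\ref{pairs}b). Let
$\mathbf a,\mathbf b,\mathbf c$ be unit vectors at $-36^\circ$,
$216^\circ$ and $0^\circ$. Its left boundary is the path
$\mathbf{bbaa}$, and its right boundary is $\mathbf{aabb}$ shifted by
$2\mathbf c$. Two parallel fat rhombi advance the left boundary to
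$\mathbf{abba}$. Shifting this path twice by $\mathbf c$ sweeps out
four chevrons. Two more parallel fat rhombi complete the hexagon.

Cut each doubled boat and star into its Penrose rhombi, and each of
these into a $2\times2$ {\em block} of unit rhombi. The only thin
blocks are those of the boats. Such a block $OPQP'$ has obtuse corners
at the interior point $O$ and the keel $Q$ (Fig.~\ref{pairs}c). Across
$OP$ and $OP'$ lie fat blocks of the same boat. They have acute corners
at $O$, so these contacts are staggered. Across $QP$ and $QP'$ lie fat
blocks of a star, by the property of $\Phi\T$ noted above. They have
obtuse corners at $Q$, so these contacts are aligned. Exactly one edge
of the thin block at $O$ bends outward, say $OP$. The opposite edge
$QP'$ then bends inward. Hence the two thin rhombi along $OP$, and the
two along $QP'$, form admissible pairs with the fat rhombi across these
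edges.

No fat block is used by two thin blocks. A fat block of a boat can be
used only by the thin block of that boat. A fat block of a star is used
only across an outer edge that bends outward, and it has just one such
edge, because its two outer edges meet at $72^\circ$. A used fat block
retains one row of two parallel rhombi, which we pair. An unused fat
block splits into two such rows. All rhombi are now paired. Bending,
enlarging and decorating gives {\em a tiling $\Psi\T$ of kind (ii) for
every HBS tiling $\T$}.

The maps $\Phi$ and $\Psi$ multiply periods by $\mu=\tau^2$ and
$\mu=2\tau^4\rho$. To reach a prescribed strain we use a standard
consequence of the grid method~\cite{deBruijn,GR}: every lattice in
$\Z[\zeta]$ with small enough strain has a sublattice that is the
lattice of periods of a rhombus tiling. Given $\Lambda$, choose a
positive integer $j$ for which $\Lambda_0=j\Lambda/\mu\rho$ lies in
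$\Z[\zeta]$. The strain of $\Lambda_0$ has norm
$|\mu\rho/(\mu\rho)^*|\,\|w\|$, which is small if $w$ is small enough.
Bend a rhombus tiling belonging to $\Lambda_0$ to obtain $\T$. Then
$\Phi\T$, or $\Psi\T$, tiles a supercell of $\Lambda$. Passing to a
common supercell proves~(\ref{kinds}).

For a quasicrystal, let $\T$ be the Penrose HBS tiling, and let each
free choice in the construction depend only on the orientation of the
tile or block concerned. The resulting tiling is locally determined by
$\mu\T$. Its vertices have bounded $r^*$, so its phason strain
vanishes. They form a finite union of translated cut-and-project sets
with polygonal windows, all in one projection scheme, and so have pure
Bragg diffraction~\cite{BG}. In particular $\Psi\T$ is a perfect
quasicrystal of hexagons and boats with the least possible number of
zig-zags, $1/2\tau^4$ per tile.

The free choices also bound the entropy. Patch I fits its hole in two
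ways, so $\T$ yields $2^{N_h}$ tilings of kind (i). Here
$N_h\ge N_h-N_s=(N+K)/3$, which tends to $N/\tau^2$ as $w\to0$. In the
same limit $\Phi\T$ has $\tau^4N$ tiles.

For kind (ii), an unused fat block splits into rows in two ways. The
two are exchanged by reflection in the short diagonal, which preserves
the bending rule. They therefore give mirror image fillings of one
fixed region. The two patches in either filling are translates, so both
zig-zags are shaped like Z in one filling and like its mirror image in
the other. Different choices thus give different tilings. In terms of
the tile numbers of $\T$, the tiling $\Phi\T$ has $N$ stars and $N_F$
boats. Of its $5N+3N_F$ fat blocks in stars and boats, $2N_F$ are used,
leaving $2(N_F+N_T)$. As $w\to0$ this tends to $2\sqrt5\tau N$, while
$\Psi\T$ has $|\mu|^2N=4\sqrt5\tau^9N$ tiles. In this limit the
residual entropies per tile obey
\begin{equation}
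\sigma_{\rm(i)}\ge\frac{k_B\ln2}{\tau^6},\qquad
\sigma_{\rm(ii)}\ge\frac{k_B\ln2}{2\tau^8}.
\label{entropy}
\end{equation}
This completes the proof of the main result.

We turn to the full Hamiltonian of Ref.~\cite{AW}, in which the arrows
are independent variables. Any two edges meeting at
$\theta=72^\circ$ or $144^\circ$ contribute $E^o_\theta$, $E^m_\theta$
or $E^i_\theta$, according as zero, one or two of their arrows enter
the common vertex. This includes $144^\circ$ angles made of two tips.
We absorb $E^o_{72}$ into the tile energies, which in a fixed cell
reduce to $E_sN_s$ plus a constant. Define
\begin{equation}
\begin{aligned}
\tilde E_s&=E_s+E^i_{144}-3E^m_{144}+\tfrac52E^o_{144},\\
\tilde E_{zz}&=E^m_{72}+E^i_{144}-E^m_{144},\\
\delta&=E^m_{144}-E^o_{144},\\
\eta&=E^i_{144}-2E^m_{144}+E^o_{144},
\end{aligned}
\end{equation}
and now let $J=\min(2\tilde E_s,\tilde E_{zz})$. {\em Suppose that}
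\begin{equation}
E^i_{72}>2E^m_{72},\quad \delta\ge0,\quad J>\max(2\delta,E^i_{144}),
\label{cond}
\end{equation}
{\em and that $|\eta|$ is sufficiently small. Then, in the supercells
above, the ground states are those of eq.~(\ref{ham}) with couplings
$\tilde E_s$ and $\tilde E_{zz}$. Every arrow leaves a marked end, and
each zig-zag may point either way.}

For the proof, subtract $J$ from the energy of a vertex for each arrow
entering it. This shifts the total by a constant, because the cell
fixes the number $3N_h+4N_b+5N_s$ of edges. Call the arrows at a vertex
standard if they leave at marked ends and enter at unmarked ends. The
five kinds of vertex, in the order tabulated earlier, then have
standard energies $E^i_{144}-2J$, $2E^m_{144}-J$, $E^o_{144}$,
$3E^o_{144}$ and $5E^o_{144}$. Counting tile corners of each angle
gives
\begin{equation}
\begin{aligned}
v_{32}&=2N_b+5N_s-v_{311},\\
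2v_{221}&=4N_h+N_b-5N_s+v_{311}-v_{2111},\\
2v_{11111}&=N_b+3N_s-v_{311}-v_{2111}.
\end{aligned}
\label{vertices}
\end{equation}
Let $\Delta$ be the excess of a vertex energy over its standard value.
For $\eta=0$ the total energy is, up to a constant,
\begin{multline}
(\tilde E_s-\tfrac12J)N_s+\tfrac12(J-E^i_{144})(3v_{311}+v_{2111})\\
+2\delta\,v_{311}+\textstyle\sum\Delta .
\label{full}
\end{multline}

When $\eta=0$, $\Delta$ is a sum over reversed ends, plus
$E^i_{72}-2E^m_{72}>0$ for each tip with both arrows entering.
Reversing an unmarked end costs $J-\delta$ or $J-2\delta$, and both are
positive. Reversing a marked end costs $kE^m_{72}+l\delta-J$, where the
edge has $k$ partners at $72^\circ$ and $l$ at $144^\circ$. At a vertex
$221$ we have $(k,l)=(1,1)$, and the cost is $\tilde E_{zz}-J\ge0$. The
other values of $(k,l)$ are $(1,2)$, $(2,0)$, $(2,1)$ and $(2,2)$. None
costs less, since~(\ref{cond}) implies $E^m_{72}>\delta$. The last,
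which is the case of a vertex $11111$, costs strictly more.

Every term of~(\ref{full}) is thus nonnegative. If all vanish, then
$v_{311}=v_{2111}=0$ and no arrow leaves an unmarked end, so the tiling
is saturated. Moreover $N_s=0$ if $2\tilde E_s>\tilde E_{zz}$, and
$N_{zz}=0$ if $2\tilde E_s<\tilde E_{zz}$. Conversely, in a saturated
tiling zig-zags end only at vertices $221$. Two cannot end at the same
vertex: a corner 2 is adjacent to at most one tip of its tile, so the
third edge would have no marked end. Each zig-zag therefore costs
exactly $\tilde E_{zz}-J$ in either direction, and~(\ref{full})
vanishes on the stated tilings. For $\eta\ne0$, this cost and the
coefficient of $N_s$ keep exactly the same form. Standard vertices
$32$, $221$ and $11111$ still contribute nothing. The finitely many
other arrowed vertices contribute strictly positive amounts at
$\eta=0$, and so continue to do so for small $\eta$. This proves the
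claim.

Ref.~\cite{AW} finds $\eta\approx0$. Its direct estimates
$E^m_{72}=0.26$~eV, $E^i_{72}-E^m_{72}=0.35$~eV and $\delta=0.06$~eV
satisfy the first two conditions in~(\ref{cond}). The third says that
the $144^\circ$ terms are the weaker ones. These estimates give
$\tilde E_{zz}\approx0.32$~eV, well above the value in
Ref.~\cite{WAM}, so we do not claim to have settled which of the two
families describes the real alloy.

The results change the interpretation of eq.~(\ref{ham}). Stars give
way to zig-zags at $E_s=E_{zz}/2$, rather than at the value
$E_s=2E_{zz}$ quoted in Ref.~\cite{WAM}. The separation proposed there
is into the lightbulb crystal ($K=0$) and a hexagon crystal with one
zig-zag per tile ($K=2N$). Their tie-line is $\mathcal{H}=E_{zz}K/2$.
For $E_{zz}\le2E_s$ the quasicrystal $\Psi\T$ lies exactly on it, and
for $E_{zz}>2E_s$ the quasicrystal $\Phi\T$ lies strictly below it. By
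eq.~(\ref{vertices}), energies assigned to tiles or to kinds of vertex
cannot split either family. The observed transformations to crystals
reviewed in Ref.~\cite{WAM} must then draw their energy from elsewhere,
for instance a shift in composition, interactions of longer range, or
stacking. We have not shown that the residual entropy is largest at
$w=0$, and we do not expect the bounds~(\ref{entropy}) to be sharp.

In conclusion, the tile Hamiltonian~(\ref{ham}) has ground state energy
$\tau^{-4}\min(E_s,E_{zz}/2)$ per tile at the decagonal composition.
Near zero phason strain this energy depends on the strain only through
its determinant. The Hamiltonian neither forces quasiperiodicity nor
penalizes it: the ground states have extensive entropy, and perfect
quasicrystals are among them.

\section{Acknowledgments}
The Hamiltonians, the lightbulb crystal and the conjectured bounds come
from Refs.~\cite{AW,WAM}. Lim, Mihalkovi\v{c} and Henley~\cite{LMH}
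derived $2N_h=N_b+5N_s$ by counting corners in tilings that obey their
``V-rule''. This is eq.~(\ref{sum}) with no zig-zags and no defect
terms. The map $\Phi$ is not new: random supertilings at scale
$\tau^2$, with two states per hexagon, appear in the cluster model of
Reichert and G\"ahler~\cite{RG}. Henley~\cite{henley97} anticipated
that penalizing a few local patterns would generically produce random
supertilings. Bow ties, and passages between rhombus and HBS tilings of
different edge lengths, are familiar devices in decagonal structure
modeling. What we add is the general sum rule, the star-free
construction $\Psi$, and the resulting exact solutions.

\end{document}
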